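\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
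\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of Descent for GSpin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hundley and Sayag on the descent of
essentially self-dual representations of $GL_{2n}$ to generic cuspidal
representations of $GSpin_{2n+1}$ and of quasisplit $GSpin_{2n}$. The odd and
even cases are treated together. One deformation lemma replaces the explicit
exchanges of roots, and an observation on powers of a nilpotent operator
replaces the enumerations of double cosets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Langlands' principle of functoriality attaches to a homomorphism of $L$-groups
a lifting of automorphic representations. To determine the image of such a
lifting one has to go backwards, and produce automorphic forms on the source
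group from forms on the target.

\subsection{Functoriality and the descent method}
For the lifting from a classical group to $GL_N$, this was done by Ginzburg,
Rallis and Soudry \cite{GRS-Book}. Their \emph{descent} is a Fourier
coefficient of a residual Eisenstein series on a larger group. For general spin
groups the lifting of generic cuspidal representations is due to Asgari and
Shahidi \cite{AS1,AS2}, and the descent to Hundley and Sayag \cite{HS}. A
twisted descent to odd $GSpin$ groups was recently constructed by Yan
\cite{Yan}.

The descent is quickly defined. The work lies in showing that it is nonzero,
generic and cuspidal, and that it has the right unramified parameters. In this
paper we keep the construction and simplify these verifications.

\subsection{Descent for essentially self-dual representations}
Let $F$ be a number field with adele ring $\A$, and let $\omega$ be a unitary
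Hecke character. Let $\tau_1,\dots,\tau_r$ be pairwise non-isomorphic
irreducible unitary cuspidal representations of
$GL_{2n_1}(\A),\dots,GL_{2n_r}(\A)$. Put $n=\sum n_i$ and
$\tau=\tau_1\boxplus\dots\boxplus\tau_r$. The following two statements form
the main theorem of \cite{HS}. The terminology is recalled in section
\ref{s:notions}.

\begin{theorem*}[MAIN THEOREM: ODD CASE]
If every $\tau_i$ is $\omega^{-1}$-symplectic, then $\tau$ is the weak lift of
an irreducible, globally generic, cuspidal automorphic representation of
$GSpin_{2n+1}(\A)$ with central character $\omega$.
\end{theorem*}

\begin{theorem*}[MAIN THEOREM: EVEN CASE]
Suppose that $n\ge2$ and that every $\tau_i$ is $\omega^{-1}$-orthogonal. Let
$\chi$ be the quadratic character $\omega^{-n}\prod_i\omega_{\tau_i}$. Then
$\tau$ is the weak lift of an irreducible, globally generic, cuspidal
automorphic representation of $GSpin^\chi_{2n}(\A)$ with central character
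$\omega$.
\end{theorem*}

The even case is stated in \cite{HS} for $\omega$ not a square. We do not need
this assumption. We also recover the explicit form of the result, which locates
the representation in the descent (Theorem \ref{t:main}).

\subsection{The structure of the argument}
We start from a residual representation $\cE$ of $GSpin(V)$, where $V$ has
dimension $4n$ or $4n+1$. There are three simplifications.

\begin{enumerate}
\item \emph{Unipotent periods.} Our unipotent groups are cut out by
inequalities on the eigenvalues of an operator $h+tZ$. Lemma \ref{l:deform}
says what happens when $t$ moves. Four applications of it take the place of the
eight root exchange lemmas in the appendices of \cite{HS}. They lead from the
constant term of $\cE$ directly to a Whittaker coefficient of the descent. In
particular, nonvanishing and genericity are proved without any vanishing
theorem.

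\item \emph{Jacquet modules.} If $\cE$ supports a period, then the character
of the period is represented, locally, by an operator which lowers a flag with
$2n$ or $2n+1$ steps. Applying the powers of this operator to one vector gives
all the vanishing we need. It also determines the position of the flag, and
with it the unramified parameters. This replaces six propositions on Jacquet
modules in \cite{HS}. Cuspidality needs no induction along the tower of deeper
descents.

\item \emph{The quasisplit form.} In the even case, \cite{HS} identifies the
form of the group using results of Kudla and Rallis on degenerate principal
series. We instead apply the same local computation to two induced
representations, and compare the answers.
\end{enumerate}

Only standard results are quoted: the theory of Eisenstein series and of the
Weil representation, basic local representation theory, and the facts about
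$GL_N$ listed in section \ref{s:notions}. We use no lemma of \cite{HS}, no
descent for classical groups, and no case of the lifting.

\subsection{Structure of the paper}
Part 1 collects the background and proves two general lemmas on unipotent
periods. Part 2 treats the odd and even cases together. The main theorem is
proved in section \ref{s:descent}, using four propositions which are proved in
the two appendices.

\subsection{Acknowledgements}
Several ideas are borrowed. The residual representation, the definition of the
descent, and the use of degenerate principal series at unramified places come
from \cite{GRS-Book,HS}. Section \ref{s:eis} is the usual argument. Lemma
\ref{l:theta} appears in \cite{HS}, where its method is credited to Ginzburg;
see also Jiang, Liu and Savin \cite{JLS}.

The deformation $h+tZ$ is due to Gomez, Gourevitch and Sahi \cite{GGS1,GGS2},
who also perturb the character and use the deformation to study cuspidal
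representations. Lemma \ref{l:deform} is a variant of their argument which
carries along a unipotent subgroup of the stabilizer. The closest precedent for
our nonvanishing proof is that of Jiang, Liu and Xu \cite{JLX}, who combined
\cite{GGS1} with \cite{JLS} to show that a twisted descent is nonzero. Steps 1
and 2 of Proposition \ref{p:generic} follow their plan. Step 3 is related to
the composition of Fourier coefficients in \cite{GRS-FC}. Proposition
\ref{p:bound} is an elementary case of the principle that nilpotent orbits
control degenerate Whittaker models \cite{Mat,MW87}.

\part{General matters}

\section{Notions related to functoriality}\label{s:notions}

\subsection{Weak lifts}
The dual groups of $GSpin_{2n+1}$ and $GSpin_{2n}^\chi$ are $GSp_{2n}(\C)$ and
$GSO_{2n}(\C)$. We map their $L$-groups to $GL_{2n}(\C)$ by inclusion. When
$\chi\ne1$, the nontrivial Galois element is sent to the transposition of the
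two middle basis vectors. A representation $\sigma$ \emph{lifts weakly} to
$\tau$ if this map sends the Satake parameter of $\sigma_v$ to that of $\tau_v$
for almost all $v$. It is \emph{globally generic} if its Whittaker integral
against some generic character is nonzero.

\subsection{Symplectic and orthogonal representations}
One calls $\tau_i$ \emph{$\omega^{-1}$-symplectic}, respectively
\emph{$\omega^{-1}$-orthogonal}, if $L(s,\tau_i,\rho\otimes\omega^{-1})$ has a
pole at $s=1$ for $\rho=\wedge^2$, respectively $\rho=\operatorname{sym}^2$.
Write $\nu=|\det|$, and let $S$ be a large finite set of places. We quote the
following facts.

\begin{enumerate}
\item[(F1)] Each $\tau_{i,v}$ is induced from discrete series twisted by
characters $\nu^a$ with $|a|<\frac12$, and unitary induction on $GL_N$
preserves irreducibility \cite{Tadic,Vogan}. The local factors of
$L(s,\tau_i,\rho\otimes\omega^{-1})$ are finite and nonzero at $s=1$ (see
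\cite[\S3]{AS1}), so the pole is a pole of the partial $L$ function.

\item[(F2)] The functions $L^S(s,\tau_i\times\tilde\tau_j)$ and
$L^S(s,\tau_i,\rho\otimes\omega^{-1})$ are meromorphic, converge absolutely for
$\operatorname{Re}s>1$, and do not vanish at $s=1$. The first has a pole at
$s=1$ if and only if $\tau_i\cong\tau_j$ \cite{JS1,Sh1,Sh2}. In both cases of
the main theorem it follows that $\tau_i\cong\tilde\tau_i\otimes\omega$.

\item[(F3)] If $\tau_i$ is $\omega^{-1}$-symplectic, its central character is
$\omega^{n_i}$ \cite[Theorem 1, p.~213]{JS2}.
\end{enumerate}

\section{The groups $GSpin(V)$}\label{s:gspin}

Let $V$ be a nondegenerate quadratic space. The group $GSpin(V)$ is a central
extension of $SO(V)$ by $\G_m$, and the projection is surjective on points over
any field. Central characters are understood as characters of this $\G_m$. The
projection identifies the unipotent subgroups of the two groups. The Clifford
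norm $\Nm:GSpin(V)\to\G_m$ is the square on $\G_m$, and induces the spinor norm
$\sn$ on $SO(V)$. For a nondegenerate subspace $W$ we have
$GSpin(W)\subset GSpin(V)$, compatibly with $\Nm$. If $W$ is quasisplit of
dimension $2n$, with discriminant character $\chi$, then
$GSpin(W)=GSpin_{2n}^\chi$.

By an isotropic subspace we mean a totally isotropic one. Let $K$ be isotropic,
let $K^-$ be an isotropic subspace dual to it, and put
$V^\flat=(K+K^-)^\perp$. The stabilizer of $K$ has unipotent radical
$U_K=\exp\fu_K$ and Levi subgroup
\[ M_K=GL(K)\times GSpin(V^\flat). \]
Here $GL(K)$ is lifted so that $\Nm=\det$ on it.

At an unramified place with uniformizer $\varpi$, let $\eta$ be an unramified
character. Twisting by $\eta\circ\Nm$ multiplies Satake parameters by the
scalar $\eta(\varpi)$. Parabolic induction is always normalized.

We identify $\g=\so(V)$ with $\wedge^2V$ by
$(a\wedge b)x=\ip bx a-\ip ax b$. Orthogonal complements in $\g$ are taken with
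respect to the trace form.

\section{Unipotent periods}\label{s:periods}

Let $G=GSpin(V)$, fix a nontrivial character $\psi$ of $F\bs\A$, and write
$[N]=N(F)\bs N(\A)$. A \emph{period} is a pair $(\n,A)$, where $\n$ is the Lie
algebra of a unipotent $F$-subgroup $N$, and $A\in\g$ is orthogonal to
$[\n,\n]$. It defines the character $\psi_A(\exp X)=\psi(\tr AX)$ of $[N]$.
For a smooth function $\varphi$ on $G(F)\bs G(\A)$ put
\[ \varphi^{(\n,A)}(g)=\int_{[N]}\varphi(ug)\psi_A(u)^{-1}\,du. \]
We say that $\varphi$ \emph{supports} $(\n,A)$ if this function is not
identically zero. In that case $\varphi$ also supports $(\n',A)$ for every
subalgebra $\n'\subset\n$.

\subsection{A deformation lemma}
Let $h,f\in\g$ belong to an $\mathfrak{sl}_2$-triple, with $[h,f]=-2f$. Let
$Z\in\g$ commute with both, and be diagonalizable on $V$ with integer
eigenvalues. Let $\g(i,j)$ be the subspace on which $\ad h=i$ and $\ad Z=j$.
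The centralizer $\g^f$ is bigraded, and by $\mathfrak{sl}_2$ theory it lies in
degrees $i\le0$. For real $t>0$ we call $i+tj$ the \emph{$t$-weight} of
$\g(i,j)$. Put
\[
\fr=\g^f\cap\bigoplus_{j>0}\g(0,j),\qquad
\n_t=\fr+\bigoplus_{i+tj>1}\g(i,j),\qquad
\n_t^+=\fr+\bigoplus_{i+tj\ge1}\g(i,j).
\]
These are subalgebras in which all $t$-weights are positive.

\begin{lem}\label{l:deform}
Let $0<t_0<t_1$ and $A=f+f'$. Assume either that $f'=0$, or that
\begin{equation}\label{e:star}
t_1\le1,\qquad \g(i,j)=0\text{ for }i+j\text{ odd},\qquad
f'\in\bigoplus_{j\ge2}\g(j-2,-j).
\end{equation}
Then $(\n_t,A)$ is a period for $t_0\le t\le t_1$, and the following hold.
\begin{enumerate}
\item If $\varphi$ supports $(\n_{t_1},A)$, then it supports $(\n_{t_0},A)$.
\item The converse is true if $\g^f\cap\n_t^+=\fr$ for $t_0\le t<t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $f$ commutes with $\fr$ and pairs only with $t$-weight $2$. Under
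\eqref{e:star}, $f'$ pairs only with the $t$-weights $2-j(1-t)\le2t$. Moreover,
every $t$-weight in $\n_t^+$ then exceeds $t$: it is at least $\min(1,2t)$, and
at least $2$ if $t=1$. In all cases, therefore,
\begin{equation}\label{e:perp}
f\perp[\n_t^+,\n_t],\qquad f'\perp[\n_t^+,\n_t^+].
\end{equation}
In particular $(\n_t,A)$ is a period.

The algebra $\n_t$ changes at only finitely many $t$. So it suffices to compare
$t$ with a nearby $t'=t\pm\delta$. We have $\n_{t'}=\n_t+\fb_\pm$, where
$\fb_\pm$ is the sum of the $\g(i,j)$ with $i+tj=1$ and $\pm j>0$. If $\varphi$
supports $(\n_{t'},A)$, it therefore supports $(\n_t,A)$.

Conversely, suppose that $\varphi$ supports $(\n_t,A)$. Take the Fourier
expansion along the abelian quotient $\n_{t'}/\n_t$. It gives a linear form
$\lambda$ on this quotient such that $\varphi$ has a nonzero coefficient along
$\exp\n_{t'}$ for the character $\exp X\mapsto\psi(\tr AX+\lambda(X))$.

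If $Y\in\g$ has $t$-weight $1$, then $[Y,\n_{t'}]\subset\n_t$. So
$\exp Y\in G(F)$ normalizes $\n_{t'}$, and \eqref{e:perp} gives
\[
\tr\bigl(A\Ad(\exp Y)X\bigr)=\tr AX+\lambda_Y(X),\qquad
\lambda_Y(X)=\tr(f[Y,X])\qquad(X\in\n_{t'}).
\]
Each $\lambda_Y$ vanishes on $\n_t$. If the $\lambda_Y$ fill the dual of
$\n_{t'}/\n_t$, then conjugation removes $\lambda$, and $\varphi$ supports
$(\n_{t'},A)$.

Let $X\in\fb_\pm$ be killed by every $\lambda_Y$. Then $[X,f]$ has $t$-weight
$-1$ and is orthogonal to everything of $t$-weight $1$. Hence $X\in\g^f$. Now
$\g^f\cap\fb_-=0$, because $i>1$ on $\fb_-$. This proves (1). Under the
hypothesis of (2) we have $\g^f\cap\fb_+\subset\fr\subset\n_t$, which proves
(2).
\end{proof}

\subsection{A relation obtained from theta functions}
Let $G^J=\cH\rtimes SL_2$, where $\cH$ is the three-dimensional Heisenberg
group. Let $R\subset SL_2$ be the upper unipotent subgroup. Let
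$L,L'\subset\cH$ be the two coordinate lines of the symplectic plane, $L$ being
the one fixed by $R$.

\begin{lem}\label{l:theta}
Let $\Phi\ne0$ be a smooth function on $G^J(F)\bs G^J(\A)$ on which the center
of $\cH(\A)$ acts by $\psi$. Then there is a nontrivial character $\psi'$ of
$[R]$ such that
\[ \Phi'(g)=\int_{[L]}\int_{[R]}\Phi(xbg)\psi'(b)^{-1}\,db\,dx \]
is not identically zero.
\end{lem}

\begin{proof}
Let $\Omega$ be the Weil representation of $\cH(\A)\rtimes\widetilde{SL}_2(\A)$
attached to $\psi$, acting on Schwartz functions $\zeta$ on $L'(\A)$. The
functional $\zeta\mapsto\zeta(0)$ is invariant under $L(\A)R(\A)$. The theta
series $\theta_\zeta(g)=\sum_{\gamma\in L'(F)}(\Omega(\gamma g)\zeta)(0)$ are
genuine and automorphic. Their restrictions to $\cH(\A)$ are dense in the
$\psi$-part of $L^2([\cH])$. Hence, for some $\zeta$,
\[ \Psi(s)=\int_{[\cH]}\Phi(xs)\overline{\theta_\zeta(xs)}\,dx \]
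is a nonzero genuine function on $SL_2(F)\bs\widetilde{SL}_2(\A)$.

The group generated by $R(\A)$ and $SL_2(F)$ contains the kernel of the
covering. Indeed, at a finite place, $R(F_v)$ and its opposite generate
$SL_2(F_v)$, over which the covering does not split. So $\Psi$ is not left
$R(\A)$-invariant, and it has a nonzero Fourier coefficient for some
$\psi'\ne1$. On unfolding the sum over $\gamma$, this coefficient becomes
$\int_{L'(\A)}\Phi'(ys)\overline{(\Omega(ys)\zeta)(0)}\,dy$.
\end{proof}

\part{The odd and even cases}

\section{Notation}\label{s:notation}

In the odd case with $n=1$ we have $GSpin_3=GL_2$, and by (F3) the
representation $\tau$ itself has the required properties. From now on $n\ge2$.
Put
\[
(\eps,\rho)=\begin{cases}(0,\wedge^2)&\text{in the odd case},\\
(1,\operatorname{sym}^2)&\text{in the even case},\end{cases}
\qquad\qquad \ell=n-1+\eps.
\]

\subsection{The quadratic space}
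Let $U$ be a symplectic space with a basis $u_1,\dots,u_{2n}$ such that
$\ip{u_i}{u_j}=(-1)^i\delta_{i+j,2n+1}$. Let $F^2$ have symplectic basis $p,q$,
and let $V_0$ be a nondegenerate quadratic space of dimension $\eps$. Then
\[ V=(U\otimes F^2)\oplus V_0 \]
is a split quadratic space of dimension $4n+\eps$. Let $G=GSpin(V)$. We take as
standard the Borel subgroup defined by the ordered basis
$u_1\otimes p,\dots,u_{2n}\otimes p$ of $U\otimes p$, and write $\fu_{\max}$
for its nilradical. The stabilizer of $U\otimes p$ is the Siegel parabolic.

Define $f_0,h_0\in\g$ to be zero on $V_0$ and to satisfy
\[
f_0(u_i\otimes x)=u_{i+1}\otimes x,\qquad
h_0(u_i\otimes x)=(2n+1-2i)\,u_i\otimes x,
\]
where $u_{2n+1}=0$. The period $(\fu_{\max},f_0)$ is the constant term along
the Siegel parabolic, followed by a Whittaker integral on $GL_{2n}$.

\subsection{Chains}
\begin{defn}
A \emph{chain} is a subspace $C\subset V$ with a basis $e_1,\dots,e_{2\ell+1}$
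such that $\ip{e_i}{e_j}=(-1)^ic\,\delta_{i+j,2\ell+2}$ for some
$c\in F^\times$.
\end{defn}

Given a chain, put $W=C^\perp$ and $H=GSpin(W)$. The space $W$ has dimension
$2n+1-\eps$. It is a hyperplane in the split space $W\oplus Fe_{\ell+1}$, so
$H$ is quasisplit. Define $f,h\in\g$ to be zero on $W$ and to satisfy
\[ fe_i=e_{i+1},\qquad he_i=(2\ell+2-2i)e_i, \]
where $e_{2\ell+2}=0$. They belong to an $\mathfrak{sl}_2$-triple, and
\begin{equation}\label{e:centralizer}
\g^f=\so(W)\oplus(e_{2\ell+1}\wedge W)\oplus\so(C)^f.
\end{equation}
The eigenvalues of $\ad h$ on the three summands are $0$, $-2\ell$, and
negative, respectively.

Let $C_i$ be the span of the first $i$ basis vectors of $C$, and $C_i^-$ the
span of the last $i$. Let $\n_C$ be the sum of the positive eigenspaces of
$\ad h$, and put $N_C=\exp\n_C$. Then $(\n_C,f)$ is a period, and $H$
stabilizes it. The algebra $\n_C^\perp$ is the stabilizer of the flag
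$C_1\subset\dots\subset C_\ell$. Consequently
\begin{equation}\label{e:powers}
T\in f+\n_C^\perp\quad\Longrightarrow\quad
T^{i-1}e_1\in e_i+C_{i-1}\quad(1\le i\le\ell+1).
\end{equation}
In particular $T^\ell e_1$ is anisotropic.

\section{The unramified representations}\label{s:unram}

Let $\tau'$ be the isobaric sum of a nonempty subset of the $\tau_i$, and let
$2m$ be its degree. Let $V'$ be split of dimension $4m+\eps$. Let $v$ be a
finite place at which all data are unramified. Induce
$\tau'_v\nu^{-1/2}\otimes\omega_v$ from the Siegel parabolic to $GSpin(V'_v)$,
and let $\Pi_v(\tau')$ be the submodule generated by the spherical vector.

\begin{lem}\label{l:irred}
The representation $\Pi_v(\tau')$ is irreducible.
\end{lem}

\begin{proof}
By (F1), $\tau'_v\nu^{-1/2}$ is an irreducible principal series whose exponents
are all negative. Put them in increasing order. The induced representation is
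then the target of the long intertwining operator of a standard module. The
image of this operator is irreducible \cite[Ch.~XI]{BW}. It contains the
spherical vector, by the Gindikin--Karpelevich formula.
\end{proof}

Choose an unramified character $\eta$ with $\eta^2=\omega_v$. Then
$\pi=\Pi_v(\tau')\otimes(\eta^{-1}\circ\Nm)$ is a representation of $SO(V'_v)$,
and $\tau'_v\otimes\eta^{-1}$ is self-dual. Let $\chi_{un}$ be the unramified
character of order two. The characters from which $\tau'_v\otimes\eta^{-1}$ is
induced can be listed as either
\[
\text{(a)}\quad\mu_1^{\pm1},\dots,\mu_m^{\pm1},\qquad\text{or}\qquad
\text{(b)}\quad\mu_1^{\pm1},\dots,\mu_{m-1}^{\pm1},\ 1,\ \chi_{un}.
\]
Case (a) occurs exactly when $\omega_{\tau',v}=\omega_v^m$. By (F3), case (b)
requires $\eps=1$.

In each case we define a character $\mu$ of the stabilizer
$P\subset SO(V'_v)$ of an isotropic flag $Y_1\subset\dots\subset Y_m$.
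\begin{enumerate}
\item[(a)] Take $\dim Y_i=2i$. The Levi subgroup is $GL_2^m$, and
$\mu=\bigotimes_i\mu_i\circ\det$.
\item[(b)] Take $\dim Y_i=2i$ for $i<m$, and $\dim Y_m=2m-1$. The Levi subgroup
is $GL_2^{m-1}\times GL_1\times SO_3$, and
\[
\mu=\Bigl(\bigotimes_{i<m}\mu_i\circ\det\Bigr)\otimes
\alpha\chi_{un}\nu^{-1/2}\otimes(\alpha\circ\sn).
\]
Here $\alpha$ may be either $1$ or $\chi_{un}$. We shall use both choices.
\end{enumerate}
Extend the flag by $Y_0=0$ and $Y_{2m+\eps-i}=Y_i^\perp$. In every case it then
has $2m+\eps$ steps.

\begin{lem}\label{l:degenerate}
The representation $\pi$ is a subquotient of $\Ind_P\mu$. (If $\eps=0$, the
maximal isotropic space $Y_m$ must be taken in the appropriate one of the two
families.)
\end{lem}

\begin{proof}
The character $\mu_i\circ\det$ is the spherical constituent of the principal
series of $GL_2$ attached to $(\mu_i\nu^{-1/2},\mu_i\nu^{1/2})$. Likewise,
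$\alpha\circ\sn$ is that of the principal series of $SO_3$ attached to
$\alpha\nu^{-1/2}$. So the torus characters attached to $\pi$ and to the
spherical constituent of $\Ind_P\mu$ differ by a permutation and by inversions.
If $\eps=0$, the parity of the number of inversions is absorbed in the choice
of family.
\end{proof}

\section{Eisenstein series}\label{s:eis}

For an isotropic subspace $K\subset V$, possibly zero, let $\varphi_K$ denote
the constant term of $\varphi$ along $U_K$, restricted to $M_K(\A)$.

\begin{thm}\label{t:eis}
There is a $G(\A)$-stable space $\cE$, spanned by right translates of
automorphic forms with central character $\omega$, with the following
properties.
\begin{enumerate}
\item Some $\varphi\in\cE$ supports $(\fu_{\max},f_0)$.
\item Let $\varphi\in\cE$ and $0\le\dim K\le n$. For almost all $v$, the
$GSpin(V_v^\flat)$-module generated by $\varphi_K$ is a direct sum, possibly
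empty, of representations $\Pi_v(\tau')$ with $\tau'$ of degree $2n-\dim K$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M=GL_{2n_1}\times\dots\times GL_{2n_r}\times\G_m$, a standard Levi
subgroup of the Siegel Levi. Let $E(\Phi,s)$ be the Eisenstein series of a flat
section $\Phi$ induced from
$\tau_1\nu^{s_1}\otimes\dots\otimes\tau_r\nu^{s_r}\otimes\omega$. We use the
following general facts \cite[I.3.7, I.4.10, II.1.7, IV.1.9, IV.4.1]{MW}.
\begin{itemize}
\item An automorphic form is determined by its cuspidal components. A
holomorphic multiple of an Eisenstein series is holomorphic wherever its
cuspidal components are.
\item The cuspidal components of $E(\Phi,s)$ are sums of terms $M(w,s)\Phi$,
where $w$ runs over the signed permutations of the $r$ blocks. Its constant
terms are sums of Eisenstein series formed from these sections.
\item The intertwining operator $M(w,s)$ is a product of operators of relative
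rank one, one for each indivisible relative root inverted by $w$.
\end{itemize}
A change of sign replaces $\tau_i\nu^{s_i}$ by
$(\tilde\tau_i\otimes\omega)\nu^{-s_i}\cong\tau_i\nu^{-s_i}$.

Consider the rank one factors near $s^0=(\frac12,\dots,\frac12)$. Those which
depend on $s_i-s_j$ are on their unitary axis, so they are holomorphic
\cite[IV.3.12]{MW}. Each of the others is a product of local intertwining
integrals at the places in $S$, multiplied by
\[
\frac{L^S(s_i+s_j,\tau_i\times\tilde\tau_j)}
{L^S(s_i+s_j+1,\tau_i\times\tilde\tau_j)}\quad(i\ne j)
\qquad\text{or}\qquad
\frac{L^S(2s_i,\tau_i,\rho\otimes\omega^{-1})}
{L^S(2s_i+1,\tau_i,\rho\otimes\omega^{-1})};
\]
see \cite{La}. The local integrals converge near $s^0$, because the exponents
$\frac12+a$ in (F1) are positive. By (F2), the first ratio is finite and
nonzero at $s^0$, and so is the denominator of the second. The second ratio
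occurs exactly when $w$ changes the $i$th sign. Put
\[ d(s)=\prod_iL^S(2s_i,\tau_i,\rho\otimes\omega^{-1})^{-1}. \]
Each factor vanishes at $s^0$, by the hypothesis on $\tau_i$. Hence
$d(s)M(w,s)$ is holomorphic at $s^0$, and it vanishes there unless $w$ changes
every sign.

Let $\cE$ be spanned by the translates of the forms
$\varphi=d(s)E(\Phi,s)|_{s=s^0}$. We have shown that their cuspidal components
lie in the representations induced from
$\tau_{i_1}\nu^{-1/2}\otimes\dots\otimes\tau_{i_r}\nu^{-1/2}\otimes\omega$, for
the various orderings of the $\tau_i$.

To prove (2), we may assume that $M_K$ is standard. The cuspidal components of
$\varphi_K$ are restrictions of those of $\varphi$. They embed the
$GSpin(V_v^\flat)$-module generated by $\varphi_K$ in a direct sum of
representations induced from $\tau'_v\nu^{-1/2}\otimes\omega_v$, with $\tau'$
of degree $2n-\dim K$. For almost all $v$ the vector $\varphi_K$ is spherical,
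and Lemma \ref{l:irred} gives (2).

To prove (1), let $w_0$ be the element which inverts exactly the roots in the
unipotent radical of the Siegel parabolic. At $s^0$, the operator
$d(s)M(w_0,s)$ is a nonzero scalar times a product of convergent local
intertwining integrals. So it is nonzero. In the Siegel constant term of
$\varphi$, the other Weyl elements leave some sign unchanged. Their terms have
no cuspidal components, and so they vanish. What remains is the Eisenstein
series on $GL_{2n}$ formed from $d(s)M(w_0,s)\Phi|_{s=s^0}$.

Up to a twist, this section restricts on $GL_{2n}(\A)$ to a vector in
$\Ind(\tau_r\otimes\dots\otimes\tau_1)$. That representation is irreducible, so
every vector arises for some $\Phi$. By \cite{Sh1}, the Whittaker coefficient
of the Eisenstein series is a product of nonzero local Whittaker functionals,
divided by $\prod_{i>j}L^S(1,\tau_i\times\tilde\tau_j)$. By (F2) it is not
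identically zero.
\end{proof}

\section{The descent}\label{s:descent}

\subsection{Vanishing of periods and the descent representation}

\begin{thm}\label{t:vanish}
Let $K\subset V$ be isotropic with $0\le\dim K\le n$, and let $(\n,A)$ be a
period of $GSpin(V^\flat)$. Suppose that $\varphi_K$ supports it for some
$\varphi\in\cE$. Then $\dim K=2(n-m)$ for an integer $m$, and for some place
$v$ there is an operator $T\in A+\n^\perp(F_v)$ such that $T^{m+\eps}V_v^\flat$
is isotropic.
\end{thm}

\begin{proof}
After translating $\varphi$, the period is nonzero at the identity. It defines
a nonzero $(N(F_v),\psi_A)$-equivariant functional on the module in Theorem
\ref{t:eis}(2), and hence on some $\Pi_v(\tau')$. The twisted Jacquet functor
$\cJ_{N,\psi_A}$ is exact. So $\cJ_{N,\psi_A}(\Ind_P\mu)\ne0$ by Lemma
\ref{l:degenerate}, and Proposition \ref{p:bound} applies.
\end{proof}

\begin{defn}
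The \emph{descent} of $\varphi\in\cE$ along a chain $C$ is the function
$D_C\varphi=\varphi^{(\n_C,f)}|_{H(\A)}$ on $H(F)\bs H(\A)$.
\end{defn}

\subsection{Main result}

\begin{thm}\label{t:main}
\begin{enumerate}
\item There is a chain $C$ such that some $D_C\varphi$ has a nonzero Whittaker
integral against a generic character.
\item For every chain, the functions $D_C\varphi$ are cuspidal, have central
character $\omega$, and are square integrable modulo the center.
\item Let $\sigma$ be an irreducible subrepresentation of
$L^2_{\mathrm{cusp}}(H(F)\bs H(\A),\omega)$ which is not orthogonal to
$D_C\cE$. Then $\sigma$ lifts weakly to $\tau$. In the even case, the
discriminant character of $W$ is $\chi$.
\end{enumerate}
\end{thm}

Both cases of the main theorem follow. Take $D_C\varphi$ as in (1). By (2), it
is the sum of its projections to irreducible cuspidal representations with
central character $\omega$. The Whittaker integral is continuous from $L^2$ to
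$L^2_{\mathrm{loc}}$, so it is nonzero on one of these projections. The
corresponding $\sigma$ is globally generic, and (3) applies to it.

In fact (1) holds for every chain in the odd case, and for every chain such
that $W$ has discriminant character $\chi$ in the even case. Indeed, by Witt's
theorem the square class of $c$ determines a chain up to scaling and the action
of $G(F)$. In the odd case Proposition \ref{p:generic} allows any $c$. In the
even case the square class of $c$ is determined by the discriminant of $W$.

\subsection{Proof of the main result}

\subsubsection*{\bf (1) Nonvanishing and genericity}
This is Theorem \ref{t:eis}(1) together with Proposition \ref{p:generic}.

\subsubsection*{\bf (2) Cuspidality}
Every maximal parabolic subgroup of $H$ is the stabilizer of an isotropic
subspace $K\subset W$, with $1\le\dim K\le n$. Suppose that the corresponding
constant term of $D_C\varphi$ is nonzero. Choose $K^-\subset W$, and put
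$\n_C^\flat=\n_C\cap\so(V^\flat)$. By Proposition \ref{p:constant}, $\varphi$
supports
\[ (\fu_K\oplus\n_C^\flat,\ f+y\wedge e_1)\qquad\text{for some }y\in K^-. \]

Suppose first that $y\ne0$. Choose $x\in K$ with $(y\wedge e_1)x=e_1$. The
algebra $(\fu_K\oplus\n_C^\flat)^\perp$ is the stabilizer of the flag
$K\subset K+C_1\subset\dots\subset K+C_\ell$. So every $T$ congruent to
$f+y\wedge e_1$ modulo this algebra satisfies $T^ix\in e_i+K+C_{i-1}$ for
$1\le i\le\ell+1$. In particular $T^{\ell+1}x$ is anisotropic. As
$\ell+1=n+\eps$, this contradicts Theorem \ref{t:vanish}, applied to the zero
subspace.

Suppose next that $y=0$. After a translation of $\varphi$, the constant term
$\varphi_K$ supports $(\n_C^\flat,f)$. Theorem \ref{t:vanish} now applies with
$m<n$, so that $m+\eps\le\ell$. It gives $T\in f+(\n_C^\flat)^\perp$ such that
$T^\ell e_1$ is isotropic. This contradicts \eqref{e:powers} for the space
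$V^\flat$.

Thus $D_C\varphi$ is cuspidal. It inherits uniform moderate growth and the
central character $\omega$ from $\varphi$. So it is rapidly decreasing modulo
the center \cite[I.2.12]{MW}.

\subsubsection*{\bf (3) The unramified parameters}
Fix $\varphi$ such that $D_C\varphi$ has nonzero projection to $\sigma$. By
Theorem \ref{t:eis}(2) with $K=0$, the representation $\sigma_v$ is a quotient
of $\cJ_{N_C,\psi_f}(\Pi_v(\tau))$ for almost all $v$. Take such a $v$ at which
$\sigma$ and $W$ are unramified, and use the notation of section
\ref{s:unram} with $\tau'=\tau$. Then
$\sigma'=\sigma_v\otimes(\eta^{-1}\circ\Nm)$ is a spherical representation of
$SO(W_v)$. By Lemma \ref{l:degenerate} it is a subquotient of
$\cJ_{N_C,\psi_f}(\Ind_P\mu)$. We apply Proposition \ref{p:jacquet}.

If $\chi_v=1$, or in the odd case, we are in case (a). Then $W_v$ is split, and
$\sigma'$ is a subquotient of $\Ind_B(\mu_1\otimes\dots\otimes\mu_n)$. Its
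Satake parameter has the eigenvalues $\mu_i(\varpi)^{\pm1}$.

If $\chi_v=\chi_{un}$, we are in case (b). Then $\sigma'$ is a subquotient of
\[ \Ind_B\bigl(\mu_1\otimes\dots\otimes\mu_{n-1}\otimes(\alpha\circ\sn)\bigr) \]
both for $\alpha=1$ and for $\alpha=\chi_{un}$. If $W_v$ were split, the last
factor would be the character $\alpha$ of $SO_2=GL_1$. The two choices would
then give different multiplicities for the eigenvalue $1$ in the Satake
parameter of $\sigma'$. So $W_v$ is not split. Taking $\alpha=1$, we find that
the parameter has the eigenvalues $\mu_i(\varpi)^{\pm1}$ for $i<n$, together
with $1$ and $-1$.

In both cases the parameter of $\sigma'$ maps to that of
$\tau_v\otimes\eta^{-1}$. Multiplying by $\eta(\varpi)$, we see that $\sigma_v$
lifts to $\tau_v$. In the even case we have also shown that the discriminant
character of $W$ agrees with $\chi$ at almost all places. So the two are equal.
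\qed

\section{Appendix I: Twisted Jacquet modules}\label{s:appI}

In this appendix $F$ is a $p$-adic field, $V$ is split of dimension $4m+\eps$,
and $P$ and $\mu$ are as in section \ref{s:unram}. We regard $\Ind_P\mu$ as the
space of sections of a line bundle on the variety of flags $Y=(Y_i)$ of the
given type. Let $P_Y$ be the stabilizer of $Y$, and $\fp_Y$ its Lie algebra.

Let $N=\exp\n$ be a unipotent subgroup with a character $\psi_A$. Call $Y$
\emph{relevant} if $\psi_A$ is trivial on $N_Y=N\cap P_Y$. Since
$\mu\delta_P^{1/2}$ is trivial on unipotent elements, only the $N$-orbits of
relevant flags carry $(N,\psi_A)$-equivariant distributions. Hence, by the
localization principle \cite[Theorems 6.9 and 6.15]{BZ}, the functor
$\cJ_{N,\psi_A}$ kills the compactly supported sections over any locally closed
$N$-stable set which contains no relevant flag.

If $Y$ is relevant, then $A\in(\n\cap\fp_Y)^\perp=\n^\perp+\fp_Y^\perp$. As
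$\fp_Y^\perp$ is the nilradical of $\fp_Y$, there is an operator
\begin{equation}\label{e:lower}
T\in A+\n^\perp\qquad\text{such that}\qquad
TY_i\subset Y_{i-1}\quad(1\le i\le2m+\eps).
\end{equation}

\begin{prop}\label{p:bound}
If $\cJ_{N,\psi_A}(\Ind_P\mu)\ne0$, then $T^{m+\eps}V$ is isotropic for some
$T\in A+\n^\perp$.
\end{prop}

\begin{proof}
Some flag is relevant, and \eqref{e:lower} gives $T^{m+\eps}V\subset Y_m$.
\end{proof}

\begin{prop}\label{p:jacquet}
Let $m=n$, let $C$ be a chain, and let $\sigma'$ be an irreducible subquotient
of the $SO(W)$-module $\cJ_{N_C,\psi_f}(\Ind_P\mu)$. Then the following holds
for a Borel subgroup $B$ of $SO(W)$.
\begin{enumerate}
\item[(a)] In case {\rm(a)}, $W$ is split and $\sigma'$ is a subquotient of
$\Ind_B(\mu_1\otimes\dots\otimes\mu_n)$.
\item[(b)] In case {\rm(b)}, $\sigma'$ is a subquotient of
$\Ind_B(\mu_1\otimes\dots\otimes\mu_{n-1}\otimes(\alpha\circ\sn))$, where the
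torus of $B$ is written as $GL_1^{n-1}\times SO_2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The relevant flags.} Let $Y$ be relevant, and take $T$ as in
\eqref{e:lower}. For $i\le\ell+1$ put $x_i=T^{i-1}e_1$. By \eqref{e:powers},
the vectors $x_1,\dots,x_i$ span $C_i$, and $x_{\ell+1}$ is anisotropic. By
\eqref{e:lower}, $x_i\in Y_{i-1}^\perp$. On the other hand
$x_i\notin Y_i^\perp$, since otherwise $x_{\ell+1}$ would lie in the isotropic
space $Y_{2n+\eps-\ell-1}=Y_n$.

For $i\le\ell$ choose $y_i\in Y_i$ with $\ip{x_i}{y_i}\ne0$. The matrix
$(\ip{x_i}{y_j})$ is triangular and invertible. So the isotropic flag spanned
by the $y_i$ is opposite to the flag $(C_i)_{i\le\ell}$. The group $N_C$ is
transitive on such flags, and it preserves $f+\n_C^\perp$. After moving $Y$ and
$T$ by $N_C$, we may therefore assume that $C_i^-\subset Y_i$ for $i\le\ell$.

Then $Y_i=C_i^-\oplus(Y_i\cap C_i^\perp)$. The second summand is orthogonal to
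$C_i$, to $x_{i+1},\dots,x_{\ell+1}$, and to $C_\ell^-\subset Y_\ell$. These
span $C$. Writing $X_i=Y_i\cap W$ for $i\le n$, we obtain
\begin{equation}\label{e:flag}
Y_i=C_i^-\oplus X_i\qquad(i\le\ell).
\end{equation}
If $\eps=1$, this describes the whole flag. If $\eps=0$, it remains to describe
$Y_n$. It is the sum of $C_\ell^-$ and an isotropic subspace of
$W\oplus Fe_{\ell+1}$ of dimension $n+1$. So $\dim X_n=n$, and $Y_n$ is the
unique maximal isotropic subspace in its family which contains
$C_\ell^-\oplus X_n$.

Thus $Y$ is determined by the isotropic flag $X=(X_i)$ in $W$. We have
$\dim X_i=i$ for all $i\le n$, except that $X_n=X_{n-1}$ in case (b). In
particular $W$ is split in case (a). The flags $X$ form at most two orbits
under $SO(W)$, and the stabilizer of $X$ is a Borel subgroup $B$.

Moreover $X$ depends only on the $N_C$-orbit of $Y$. It can be read off from
the images of the $Y_i\cap C_\ell^\perp$ in $C_\ell^\perp/C_\ell$, on which
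$N_C$ acts trivially. So the relevant flags lie in at most two orbits of
$N_C\rtimes SO(W)$, and the stabilizer of $Y$ in this group is $N_Y\rtimes B$.

\emph{The contribution of an orbit.} Integrate sections over $N_Y\bs N_C$
against $\psi_f^{-1}$. This identifies the Jacquet module of the compactly
supported sections on the orbit with the unnormalized induction, from $B$ to
$SO(W)$, of
\begin{equation}\label{e:char}
b\longmapsto\mu(b)\,\delta_{P_Y}^{1/2}(b)\,
\bigl|\det(\Ad b\mid\n_C/\n_Y)\bigr|.
\end{equation}
Let $b$ lie in the torus of $B$, and let $t_i$ be its determinant on
$X_i/X_{i-1}$. This is also its determinant on $Y_i/Y_{i-1}$. So $\mu(b)$ is
the character in the statement, and
\[ \delta_{P_Y}^{1/2}(b)=\prod_{i\le n}|t_i|^{(4n+\eps+1-4i)/2}. \]
(In case (b) we have $t_n=1$.)

The diagonal torus of $SO(C)$ fixes $Y$, so we may compute $\n_C/\n_Y$ one
weight space of this torus at a time. The element $b$ acts trivially on these
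weight spaces, except on $e_j\wedge(W\oplus Fe_{\ell+1})$ for $j\le\ell$. By
\eqref{e:flag}, an element $e_j\wedge x$ of this space preserves $Y$ if and
only if $x\in X_j$. The determinant of $b$ on $(W\oplus Fe_{\ell+1})/X_j$ is
$(t_1\cdots t_j)^{-1}$. Hence the exponent of $|t_i|$ in the last two factors
of \eqref{e:char} is
\[ \frac{4n+\eps+1-4i}2-(\ell+1-i)=\frac{\dim W-2i}2. \]
This is its exponent in $\delta_B^{1/2}$. So the orbit contributes the
normalized induced representation in the statement.
\end{proof}

\section{Appendix II: Relations among unipotent periods}\label{s:appII}

We return to the number field $F$ and the notation of section \ref{s:notation}.
In this appendix $\varphi$ is any smooth function on $G(F)\bs G(\A)$.

\begin{prop}\label{p:generic}
Suppose that $\varphi$ supports $(\fu_{\max},f_0)$. Then there is a chain $C$
such that $\varphi^{(\n_C,f)}$ has a nonzero Fourier coefficient along a
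maximal unipotent subgroup of $H$, against a generic character. In the odd case
the constant $c$ of the chain may be prescribed.
\end{prop}

\begin{proof}
The centralizer of $h_0$ and $f_0$ in $\g$ is $1\otimes\mathfrak{sl}_2$. Let
$Z_0$ and $f_1$ be its elements given by $Z_0p=p$, $Z_0q=-q$ and $f_1p=q$,
$f_1q=0$. Grade $V=\bigoplus V[k]$ by the eigenvalues of $h_0+Z_0$. Then
$u_i\otimes p$ has degree $2n+2-2i$, the vector $u_i\otimes q$ has degree
$2n-2i$, and $V_0$ has degree $0$. All degrees are even. Let $\n$ be the part
of $\g$ of positive degree. In the first two steps we show that
\begin{equation}\label{e:middle}
\varphi\text{ supports }(\n,A),\qquad A=f_0+af_1,
\end{equation}
with $a=0$ in the odd case, and with some $a\in F^\times$ in the even case.

\emph{Step 1.} Apply Lemma \ref{l:deform}(1) to $(h_0,f_0,Z_0)$, with $f'=0$.
For large $t$ we have $\n_t=\fu_{\max}$. So $\varphi$ supports $(\n_t,f_0)$ for
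all $t>0$. Since $\n_1=\n$, this proves \eqref{e:middle} in the odd case.

\emph{Step 2: the even case.} Let $\g_i$ be the eigenspaces of $\ad h_0$. By
Step 1, $\varphi$ supports $(\g_{\ge2},f_0)$. The space
$\g_1=(u_n\otimes F^2)\wedge V_0$ is the standard representation of
$1\otimes SL_2$. The form $\tr(f_0[\,\cdot\,,\cdot\,])$ on it is nondegenerate,
because $\g^{f_0}\cap\g_1=0$. So the quotient of $\exp\g_{\ge1}$ by
$\exp(\g_{\ge2}\cap f_0^\perp)$ is the Heisenberg group $\cH$. The group
$1\otimes SL_2$ is simply connected, and hence lifts to $G$. A suitable
translate of $\varphi^{(\g_{\ge2},f_0)}$ therefore gives a function $\Phi$ as
in Lemma \ref{l:theta}.

For small $t$, the algebra $\n_t$ is the sum of $\g_{\ge2}$, the line
$(u_n\otimes p)\wedge V_0$, and $\fr$. The last two are the Lie algebras of $L$
and $R$. So Lemma \ref{l:theta} says that $\varphi$ supports $(\n_t,f_0+af_1)$
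for small $t$ and some $a\ne0$.

Now apply Lemma \ref{l:deform}(2) with $t_1=1$. Condition \eqref{e:star} holds,
since $f_1\in\g(0,-2)$. The eigenvalues $j$ of $\ad Z_0$ are at most $2$, so
$i+tj<1$ whenever $i<0$ and $t<1$. Hence $\g^{f_0}\cap\n_t^+=\fr$ for $t<1$.
This proves \eqref{e:middle}.

\emph{Step 3: the chain.} Define $e_1\in V[2\ell]$ as follows, where
$b\in F^\times$ is arbitrary:
\[
\begin{array}{lll}
\text{odd case:}&e_1=u_2\otimes p+b\,u_1\otimes q,\quad&
A^\ell e_1=u_{n+1}\otimes p+b\,u_n\otimes q;\\[2pt]
\text{even case:}&e_1=u_1\otimes p,&
A^\ell e_1=u_{n+1}\otimes p+na\,u_n\otimes q.
\end{array}
\]
In both cases $A^\ell e_1$ is anisotropic, and in the odd case its length can
be any element of $F^\times$. Since $A$ is skew and has degree $-2$, the
vectors $e_i=A^{i-1}e_1$, $1\le i\le2\ell+1$, form a chain $C$. Let $W,h,f$ be
attached to it, and put $Z=h_0+Z_0-h$. This operator is zero on $C$ and gives
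the grading on $W$.

We now use the notation of Lemma \ref{l:deform} for the triple $(h,f,Z)$.
Decompose $A$ according to $\g=\so(C)\oplus\so(W)\oplus(C\wedge W)$. We have
$Ae_i=fe_i$ for $i\le2\ell$, and $Ae_{2\ell+1}\in V[-2\ell-2]\subset W$. Hence
\[ A=f+f_W+e_1\wedge z,\qquad f_W\in\so(W),\quad z\in W. \]
Here $f_W\in\g(0,-2)$ and $e_1\wedge z\in\g(2\ell,-2\ell-2)$. So
\eqref{e:star} holds with $t_1=1$. By \eqref{e:centralizer}, $\fr$ is the part
of $\so(W)$ of positive degree. We have $\n_1=\n$, while $\n_t=\n_C\oplus\fr$
for small $t$. By \eqref{e:middle} and Lemma \ref{l:deform}(1), $\varphi$
supports $(\n_C\oplus\fr,A)$. The character $\psi_A$ restricts to $\psi_f$ on
$N_C$ and to $\psi_{f_W}$ on $\exp\fr$.

It remains to see that $\psi_{f_W}$ is generic. Write $W=W'\oplus V_0$, with
$W'\subset U\otimes F^2$. Each even degree $k$ with $|k|\le2(n-\eps)$ occurs
exactly once in $W'$, and no other degree occurs. The operator $f_W$ kills
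$V_0$ and preserves $W'$.

Suppose that $x\in W'$ has degree $k\ge2$ and that $f_Wx=0$, so that $Ax\in C$.
We claim that $x=0$. The formula for $A$ shows that it is injective on $V[k]$.
If $k\le2\ell$, then $C\cap V[k-2]=A(C\cap V[k])$, so $x\in C\cap W=0$.
Otherwise we are in the odd case and $k=2n$. Then $Ax$ is a multiple both of
$u_2\otimes p$ and of $e_1$, so again $x=0$.

By skew symmetry it follows that $f_W$ has a single Jordan block on $W'$. So
$f_W$ is a regular nilpotent element of $\so(W)$, with neutral element $Z$.
Therefore $\fr$ is the nilradical of a Borel subalgebra, and $\psi_{f_W}$ is
generic.
\end{proof}

\begin{prop}\label{p:constant}
Let $C$ be a chain, and let $K,K^-\subset W$ be nonzero isotropic subspaces in
duality. Let $\fr$ be the nilradical of the stabilizer of $K$ in $\so(W)$. If
$\varphi$ supports $(\n_C\oplus\fr,f)$, then it supports
$(\fu_K\oplus\n_C^\flat,f+y\wedge e_1)$ for some $y\in K^-$.
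\end{prop}

\begin{proof}
Let $Z$ be $1$ on $K$, $-1$ on $K^-$, and $0$ on $V^\flat$. By
\eqref{e:centralizer}, $\fr$ is the algebra attached to $(h,f,Z)$ in Lemma
\ref{l:deform}, and $\g^f\cap\n_t^+=\fr$ for $t<t_1=2\ell+1$. For small $t$ we
have $\n_t=\n_C\oplus\fr$. By part (2) of that lemma, $\varphi$ supports
$(\n_{t_1},f)$.

The operator $h+t_1Z$ has eigenvalue $2\ell+1$ on $K$, and eigenvalues
$2\ell,2\ell-2,\dots,-2\ell$ on $V^\flat$. Hence
\[ \fu_K\oplus\n_C^\flat=\n_{t_1}^+=\n_{t_1}\oplus(K\wedge e_{2\ell+1}). \]
The character $\psi_f$ extends to the larger group, trivially on $U_K$. The
trace form identifies the dual of $K\wedge e_{2\ell+1}$ with $K^-\wedge e_1$.
The Fourier expansion along $K\wedge e_{2\ell+1}$ completes the proof.
\end{proof}

\end{document}
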